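\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\Pall}{P_{\mathsf{flat}}}

\title{Covering the Medians of Uncertain Data with Few Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When each of $n$ data points may occupy any of $k$ locations, the data can have exponentially many
medians. Buchin, Phillips, and Tang proved that in $\R^d$ a set of $O(k^d/\eps^d)$ points
approximates each of these medians to within $\eps$ times its average distance to the data, both for
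the geometric median and for the Tukey median. We give a one-page proof that handles both medians
and all dimensions together. A greedy scan finds $O(k)$ balls, and we place a uniform grid around
each. The resulting set has size $O(k/\eps^d)$, which is optimal for fixed $d$. A set of this size
can also be computed in near-linear time.
\end{abstract}

\section{Introduction}

Repeated measurements of an object seldom agree. One way to retain this information is to treat the
object as an uncertain point, which may sit at any of its $k$ measured locations. A collection of
$n$ such points has $k^n$ realizations, each with its own median. To describe how the median is
distributed, one first needs a short list of places that accounts for all of these possibilities.

Buchin, Phillips, and Tang~\cite{BPT18} formalized such a list as an \emph{$\eps$-support}. Their
main theorem is that its size need not depend on $n$: it is enough to use $O(k/\eps)$ points on the
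line, and $O(k^d/\eps^d)$ points for the Tukey median or the geometric median in $\R^d$.

Most of their effort goes into the geometric median. Their grids are built from coordinate
quantiles, and work when a constant fraction of the data lies on each side of the median in every
coordinate. The geometric median can violate this condition. They therefore cut space into $d2^d$
cones, use first-order optimality to find one balanced hyperplane, repeat this for $d$ suitably
transformed copies of the cones, and overlay the grids of all the resulting oblique coordinate
systems.

\paragraph{Our Results.}
We prove the theorem using balls in place of coordinates. There are two steps.
\begin{itemize}
\item If a ball contains most of a realization, then the ball of three times the radius contains its
median (Lemma~\ref{lem:locate}). This fact is well known.
\item One can choose $O(k)$ balls so that every realization lies mostly inside one of them, whose
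radius is at most a constant times the cost of the median (Lemma~\ref{lem:cover}).
\end{itemize}
A uniform grid on each tripled ball is then an $\eps$-support (Theorem~\ref{thm:main}). Its size is
$O(k/\eps^d)$, which matches the original bound for $d=1$, improves it by a factor $k^{d-1}$ in
general, and is tight. For the geometric median, both steps use only the triangle inequality and
counting. For the Tukey median we also use the centerpoint theorem, as does~\cite{BPT18}.

Section~\ref{sec:support} contains the whole proof, and its construction runs in polynomial time.
Appendix~\ref{app:fast}, which is not needed for the size bound, lowers the time to
$O(nk\log(nk)+k/\eps^d)$. The original argument for $d=1$ is already short, so the gain in
simplicity concerns $d\ge2$. We do not revisit the other results of~\cite{BPT18}, such as the
algorithms that find a smallest support on the line or assign probabilities to a support.

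\subsection{Model and Notation}

The input is $\cP=\{P_1,\dots,P_n\}$, where each $P_i$ is a multiset of $k$ points in $\R^d$. The
multiset of all $nk$ locations is $\Pall$, and points are always counted with multiplicity. A
\emph{traversal} $Q\Subset\cP$ takes one point from each $P_i$. We will only use that $Q$ consists
of $n$ of the points of $\Pall$, so the probabilities of the locations play no role.

Let $\cost(x,Q)=\frac1n\sum_{q\in Q}\|x-q\|$, with the Euclidean norm. A \emph{geometric median} of
$Q$ is a minimizer of $\cost(\cdot,Q)$; the usual median on the line is an example. The \emph{depth}
of $x$ is the least number of points of $Q$ in a closed half space containing $x$, and a
\emph{Tukey median} is a point of greatest depth. The centerpoint theorem~\cite{Rad46} states that,
for any $n$ points in $\R^d$, some point has depth at least $n/(d+1)$.

Fix either kind of median. A set $T\subset\R^d$ is an \emph{$\eps$-support} if for every
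$Q\Subset\cP$ and every median $m$ of $Q$, some $x\in T$ satisfies $\|x-m\|\le\eps\,\cost(m,Q)$. To
treat the two kinds together, put
\[
\alpha=\frac14\ \text{ for the geometric median},\qquad
\alpha=\frac1{d+2}\ \text{ for the Tukey median}.
\]

We write $B(z,r)$ for the closed ball with center $z$ and radius $r\ge0$. A ball $B$ has radius
$r(B)$, and $\lambda B$ is the concentric ball of radius $\lambda\,r(B)$. Asymptotic notation treats
$d$ as fixed unless we say otherwise.

\subsection{Related Work on Candidate Centers}

We know of no proof of the support theorem other than the one in~\cite{BPT18}. Its closest relative
is Matou\v{s}ek's approximate centroid set~\cite{Mat00}. This is a set of
$O(N\eps^{-d}\log(1/\eps))$ points that approximates the mean of every subset of $N$ given points,
with error relative to the root-mean-square radius of the subset. That construction also places
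grids around a few selected regions, and it can exploit a lower bound on the size of the subsets.
Shenmaier~\cite{She21} gives candidate sets of size linear in $N$ for general distance-based
objectives.

For the geometric median, Lemma~\ref{lem:locate} is the case $\alpha=1/4$ of a lemma of
Minsker~\cite[Lemma~2.1(b)]{Min15}, and the argument goes back to the breakdown analysis of
Lopuha\"a and Rousseeuw~\cite{LR91}. We include its short proof.

Scanning well-populated balls from small to large is a Vitali-type idea. It underlies density
nets~\cite{CDG06} and quorum clustering~\cite{CDHKS05,HK14}. In Lemma~\ref{lem:cover} we use a
selection rule that permits nested balls, so that a \emph{single} selected ball captures almost all
of a given subset. We count the balls in the way one counts the branching nodes of a tree against
its leaves. The appendix uses the standard tools of shifted quadtrees and the
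Z-order~\cite{Cha98,CHJ20}.

\section{Approximating the Support of the Median}
\label{sec:support}

\subsection{Locating the Median with One Ball}

The next lemma is the only property of medians that we need.

\begin{lemma}\label{lem:locate}
Let $m$ be a median of a multiset $Q$ of $n$ points. If a ball $B$ contains all but at most
$\alpha n$ points of $Q$, then $m\in3B$.
\end{lemma}

\begin{proof}
Let $B=B(z,r)$, and suppose that $D=\|m-z\|>3r$.

For the geometric median, consider $\|m-q\|-\|z-q\|$. It is at least $D-2r>D/3$ when $q\in B$, and
at least $-D$ for every $q$. Hence $\cost(m,Q)-\cost(z,Q)>\frac34\cdot\frac D3-\frac14D=0$, a
contradiction.

For the Tukey median, some closed half space contains $m$ and misses $B$. So $m$ has depth at most
$n/(d+2)$, contradicting the centerpoint theorem.
\end{proof}

\subsection{Choosing Few Balls}

We next find a small family of balls that serves all subsets at once. The idea of the count is that
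each selected ball either covers many new points or merges two earlier balls.

\begin{lemma}\label{lem:cover}
Given a multiset $X$ of $N$ points in $\R^d$ and a real $s>0$, we can construct at most $2N/s$ balls
with the following property. For every $Y\subseteq X$ with $|Y|>s$, one of the balls has radius at
most $10\,\diam(Y)$ and contains all but at most $s$ points of $Y$.
\end{lemma}

\begin{proof}
Let $\mu(S)$ be the number of points of $X$ in a set $S$. A \emph{candidate} is a ball
$B=B(p,\|p-q\|)$ with $p,q\in X$ (possibly equal) and $\mu(B)>s$. Scan the candidates in order of
nondecreasing radius, and keep $B$ exactly when
\begin{equation}\label{eq:keep}
\mu(B\setminus10A)>s\qquad\text{for every previously kept ball }A.
\end{equation}
Output $10A$ for each kept ball $A$.

Given $Y$, choose $p,q\in Y$ at distance $\diam(Y)$. Then $B=B(p,\|p-q\|)$ is a candidate containing
$Y$. If $B$ was kept, then $10B$ is the required ball. Otherwise \eqref{eq:keep} failed for some
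kept $A$ with $r(A)\le r(B)$, and $10A$ is the required ball.

To count the kept balls, maintain a list of balls, initially empty. Each time a ball $B$ is kept,
perform the following step: \emph{delete every listed ball that meets $B$, and then insert $2B$.}

Suppose this step deletes $2A$. Then $B$ has a point in $2A$ and, by \eqref{eq:keep}, a point
outside $10A$, so $2r(B)>8r(A)$. Thus $2A$ meets $B$ and has diameter $4r(A)<r(B)$, which gives
$2A\subseteq2B$. It follows that the union $U$ of the listed balls never shrinks.

If a step deletes at most one ball, then just before it, $B\cap U$ was empty or lay in a single ball
$2A$. By $\mu(B)>s$ or by \eqref{eq:keep}, respectively, the step increases $\mu(U)$ by more than
$s$. So there are at most $N/s$ such steps, and each lengthens the list by at most one. Every other
step shortens the list, so there are at most $N/s$ of those as well.
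\end{proof}

\subsection{Building the $\eps$-Support}

It remains to place a grid around each ball.

\begin{theorem}\label{thm:main}
Let $\cP$ consist of $n$ uncertain points in $\R^d$ with $k$ locations each, and let $\eps\in(0,1]$.
For the geometric median, and for the Tukey median, we can construct an $\eps$-support $T$ with
\[
|T|\ \le\ \frac{4k}{\alpha}\left\lceil\frac{120\sqrt d}{\alpha\eps}\right\rceil^{d}
=\ O\!\left(\frac{k}{\eps^d}\right).
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:cover} to $X=\Pall$ with $s=\alpha n/2$, obtaining at most $4k/\alpha$ balls.
Let $g=\lceil120\sqrt d/(\alpha\eps)\rceil$. For each of these balls $B$, cut the bounding cube of
$3B$ into $g^d$ equal cubes, and put their centers into $T$. Every point of $3B$ is then within
distance $3\sqrt d\,r(B)/g$ of $T$.

Let $m$ be a median of $Q\Subset\cP$, and let $c=\cost(m,Q)$. By Markov's inequality (or trivially,
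if $c=0$), the multiset $Y=Q\cap B(m,2c/\alpha)$ omits at most $s$ points of $Q$. So $|Y|\ge n-s>s$
and $\diam(Y)\le4c/\alpha$. One of our balls $B$ therefore has $r(B)\le40c/\alpha$ and omits at most
$s$ points of $Y$, hence at most $2s=\alpha n$ points of $Q$. By Lemma~\ref{lem:locate} we have
$m\in3B$, so the distance from $m$ to $T$ is at most $120\sqrt d\,c/(\alpha g)\le\eps c$.
\end{proof}

The scan compares $O(n^2k^2)$ candidates with $O(k)$ kept balls, at a cost of $O(nk)$ per
comparison. A direct implementation thus takes $O(n^3k^4+k/\eps^d)$ time.

\begin{remark}
For the Tukey median, \cite{BPT18} states the dependence on $d$ explicitly, as
$O((2d(d+1)(d+2)^2k/\eps)^d)$. Our bound is at most $4(d+2)k\,(121\sqrt d\,(d+2)/\eps)^d$. This
implies theirs with a constant independent of $d$.
\end{remark}

\begin{remark}
The bound $O(k/\eps^d)$ is tight, by a $d$-dimensional version of the example given for the line
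in~\cite{BPT18}. Take $L$ odd and $h\ge2$, and set $n=L^d$, $k=h^d$, and $\eps=1/(\sqrt d\,L)$. Let
the uncertain points be the residue classes modulo $L$ of the grid $\{1,\dots,hL\}^d$. Every
contiguous $L\times\dots\times L$ block is a traversal. It is symmetric about its center, which is
therefore its median in both senses, with cost less than $\sqrt d\,L/2$. So an $\eps$-support has a
point at distance less than $1/2$ from each center. The centers are distinct integer points, and
hence $|T|\ge((h-1)L+1)^d\ge k/(2\sqrt d\,\eps)^d$.
\end{remark}

\section{Conclusion}

The medians of uncertain data have a small approximate support because a ball that holds most of the
data also confines the median, and $O(k)$ such balls serve all traversals. Nothing else about the
median enters the proof. The same bound therefore holds for any location estimator that satisfies
Lemma~\ref{lem:locate} with some positive constants in place of $\alpha$ and $3$.

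\appendix

\section{Building the Support in Near-Linear Time}
\label{app:fast}

Only the choice of the balls needs to be made faster. As is usual for compressed
quadtrees~\cite{Har11}, we use a real RAM on which the smallest quadtree cell containing two
distinct points can be found in constant time.

\begin{lemma}\label{lem:fast}
In $O(N\log N)$ time we can construct $O(N/s)$ balls that have the property in
Lemma~\ref{lem:cover}, with $3\sqrt d$ in place of $10$.
\end{lemma}

\begin{proof}
Scale and translate so that $X\subset[0,1/3)^d$ and $\diam(X)<1/3$. For $v\in\{0,1/3\}^d$, a
\emph{$v$-cell} is a cube $v+w(z+[0,1)^d)$ with $z\in\Z^d$ and $w\in\{1,\frac12,\frac14,\dots\}$.
One $v$-cell of side $1$ contains $X$, and the $v$-cells inside it form a quadtree.

For each $v$, sort $X$ in the depth-first order of this quadtree (the Z-order); a comparison takes
constant time. The points in any $v$-cell form a contiguous run, and so do the copies of any one
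location. Mark every $t$-th point, where $t=\lfloor s/2\rfloor+1$. Output each mark as a ball of
radius zero. For every two consecutive marks at different locations, also output the ball
circumscribing the smallest $v$-cell that contains both. This gives $O(N/s)$ balls in $O(N\log N)$
time. Note that a run of more than $s$ points contains a mark, and that at most $2(t-1)\le s$ of its
points come before its first mark or after its last.

Now let $Y\subseteq X$ have more than $s$ points and diameter $D$. If $D=0$, its location is marked
and we are done. Otherwise let $w\le1$ be the power of two with $3D<w\le6D$. Since $1/w$ is an
integer not divisible by $3$, the sets $w\Z$ and $\frac13+w\Z$ are at distance $w/3>D$. In each
coordinate, the interval spanned by $Y$ thus avoids one of these two sets. Hence, for some $v$, a
$v$-cell $C$ of side $w$ contains $Y$. (This is the folklore one-third trick.)

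Let $a$ and $b$ be the first and last marks in the run of $C$. The run from $a$ to $b$ contains all
but at most $s$ points of $Y$. If $a$ and $b$ have the same location, this run lies in an output
ball of radius zero. Otherwise it lies in the smallest $v$-cell $C'\subseteq C$ containing $a$ and
$b$. As $a$ and $b$ are in different children of $C'$, so are some two consecutive marks. Therefore
the ball circumscribing $C'$ was output, and its radius is at most $\sqrt d\,w/2\le3\sqrt d\,D$.
\end{proof}

With these balls, the proof of Theorem~\ref{thm:main} gives $r(B)\le12\sqrt d\,c/\alpha$, so it goes
through with $g=\lceil36d/(\alpha\eps)\rceil$.

\begin{corollary}
For either median, an $\eps$-support of size $O(k/\eps^d)$ can be constructed in
$O(nk\log(nk)+k/\eps^d)$ time.
\end{corollary}

\begin{remark}
For the usual median on the line, the point of rank $\lceil n/2\rceil$ in $Q$, the quadtree
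operation can be dropped. What remains is essentially the argument of~\cite{BPT18}. Sort $\Pall$,
and mark its first point, its last point, and every $\lceil n/4\rceil$-th point. Suppose a median
$m$ lies strictly between consecutive marks $a<b$. Fewer than $n/4$ points lie in $(a,b)$, so $Q$
has at least $n/4$ points in each of $(-\infty,a]$ and $[b,\infty)$. Hence $\cost(m,Q)\ge(b-a)/4$,
and it suffices to take the marks and cut each gap into $\lceil4/\eps\rceil$ equal parts. If
$\eps<1/n$, return $\Pall$ instead. In both cases the size is $O(k/\eps)$ and the time is
$O(nk\log(nk))$.
\end{remark}

\end{document}
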